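\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\supp}{supp}
\newcommand{\step}[1]{\smallskip$\bullet$ {\it #1}}

\begin{document}
\title[Strong convergence in the dynamic membrane limit]{Strong convergence in the dynamic membrane limit of nonlinear viscoelasticity}
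\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{74K15, 74D10, 74A30, 74H20, 35Q74}
\keywords{Dimension reduction, membranes, Kelvin-Voigt rheology, nonsimple materials, indirect damping, Young measures, weak solutions}

\begin{abstract}
We study the vanishing-thickness limit of a nonsimple Kelvin-Voigt solid with inertia. Kru\v z\'ik and Voso obtained a measure-valued membrane evolution for short times, as an iterated limit of time-delayed problems. We pass to the limit directly in the continuous-time equations, on an arbitrary time interval, which they left open. We then prove that the second gradients converge strongly, so that the Young measure is a Dirac mass, wherever a ratio of transverse to in-plane stretch exceeds $(q-2)/\sqrt{8(q-1)}$. Here $q$ is the growth exponent of the second-gradient energy. For $3<q<6+2\sqrt6$, this gives weak solutions of the membrane problem at finite strains. The proof rests on a damping of bending oscillations which is transmitted by the equation for the director. Below the threshold, we construct approximate solutions which oscillate without dissipating energy.
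\end{abstract}
\maketitle

\section{Introduction}
This paper concerns the motion of a thin viscoelastic body at large strains, as its thickness $\eps$ tends to zero. After rescaling to the cylinder $\Omega=\omega\times(-1/2,1/2)$, the deformation is clamped on the lateral boundary and solves
\begin{align}
&\rho\,\partial_{tt}y_\eps+DE_\eps(y_\eps)+D_2R_\eps(y_\eps,\partial_ty_\eps)=f_\eps\quad\text{in }(0,T)\times\Omega,\label{bulk}\\
&y_\eps(0)=y_{0\eps},\qquad\partial_ty_\eps(0)=v_{0\eps}.\label{bulkIC}
\end{align}
The energy $E_\eps$ contains the $q$-th power of the second gradient, with $q>3$. The dissipation $R_\eps$ is the squared $L^2$ norm of the rate of the Cauchy-Green tensor. The limit is described by a deformation $y$ of $\omega$ and a director $b$, which are expected to satisfy
\begin{align}
\rho\,\partial_{tt}y+D_1E(y,b)+D_2R(y,\partial_ty,b,\partial_tb)&=f_0,\label{mem1}\\
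D_2E(y,b)+D_4R(y,\partial_ty,b,\partial_tb)&=0.\label{mem2}
\end{align}

Static membrane theories were derived by {\sc Le Dret \& Raoult} \cite{LR} and, with second gradients, by {\sc Bhattacharya \& James} \cite{BJ}. For viscoelastic plates and rods without inertia we refer to \cite{FK,BFM,NR}, and for elastic plates with inertia to \cite{AMM}. {\sc Bene\v sov\'a, Kampschulte, \& Schwarzacher} \cite{BKS} solved the bulk problem by replacing the acceleration with a difference quotient of step $h$, which gives the {\it time-delayed problem}. In \cite{BKK}, the limit $h\to0$ is combined with linearization.

The closest work is by {\sc Kru\v z\'ik \& Voso} \cite{KV}, whose model we adopt. They let first $\eps\to0$ and then $h\to0$ in the time-delayed problem, on a short interval $[0,T_0]$. The limit solves \eqref{mem1}--\eqref{mem2} in a measure-valued sense, the hyperstress being averaged against a Young measure $\nu$. They leave open the direct limit in \eqref{bulk}--\eqref{bulkIC} and the limit beyond $T_0$. They do not identify $\nu$, because the membrane dissipation vanishes on bending motions and so does not control the velocity gradient.

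To state our results, for a matrix $F=(F_1|F_2|F_3)$ with $\det F>0$ we set
\begin{equation}\label{theta}
\theta(F):=\min_{\substack{r\in\operatorname{span}\{F_1,F_2\}\\|r|=1}}\frac{|r\times F_3|}{\sqrt{|r\times F_1|^2+|r\times F_2|^2}},\qquad\theta_q:=\frac{q-2}{\sqrt{8(q-1)}}.
\end{equation}
The function $\theta$ is continuous and frame-indifferent. For diagonal $F$, it is the transverse stretch divided by the largest in-plane stretch. One has $\theta_q<1=\theta(\Id)$ exactly when $q<6+2\sqrt6\approx10.9$. For instance, $\theta_4\approx0.41$.

\medskip
\noindent{\bf Main Theorem} (informal). {\it Assume {\rm(A0)--(A3)} of Subsection \ref{Ass}, with $T>0$ arbitrary. Up to subsequences, the following hold.
\begin{enumerate}
\item[\rm i)] Problem \eqref{bulk}--\eqref{bulkIC} has weak solutions on $[0,T]$ satisfying the energy inequality. As $\eps\to0$, any such solutions converge to a measure-valued solution $(y,b,\nu)$ of \eqref{mem1}--\eqref{mem2}. So do time-delayed solutions, if $\eps,h\to0$ at arbitrary rates. Before the first self-contact of the limit, the bulk deformations are injective for small $\eps$ {\rm(Theorem \ref{ThmA})}.
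\item[\rm ii)] On the open set $U=\{\theta(\nabla'y|b)>\theta_q\}$, the second gradients converge strongly, $\nu$ is a Dirac mass, and $((\nabla')^2y,\nabla'b)$ has fractional derivatives in space and time. This also holds for the iterated limit of \cite{KV} {\rm(Theorem \ref{ThmB})}.
\item[\rm iii)] If $q<6+2\sqrt6$ and $\theta>\theta_q$ initially, then $(y,b)$ is a weak solution as long as this inequality persists. Under a bound on the data which does not depend on $T$, it persists on $[0,T]$ and no self-contact occurs {\rm(Corollary \ref{Cor})}.
\end{enumerate}}
\medskip

A model computation motivates ii). Take $q=2$, linearize at the flat state in one space dimension, and keep the leading terms, with normalized constants. The deflection $w$ and the tangential part $\beta$ of the director then satisfy
$$\partial_{tt}w+\partial_x^4w=\partial_x\partial_t(\partial_xw+\beta),\qquad2\partial_{xx}\beta=\partial_t(\partial_xw+\beta).$$
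Modes $e^{ikx+\mu k^2t}$ obey $(\mu+1)(\mu^2+\mu+2)=0$, so they are damped at a parabolic rate. Bending is free of dissipation only if the director rotates with the surface, and the second equation resists this. Thermoelastic plates have a similar indirect damping, which {\sc Lasiecka, Maad, \& Sasane} \cite{LMS} exploited in a quasilinear problem with linear coupling.

Here the coupling is nonlinear and degenerate, and the gradient of the Cauchy-Green tensor may itself oscillate. We use that bending waves of length $\ell$ have period $\ell^2$, whereas the Cauchy-Green tensor changes more slowly. This bounds the oscillation of the second gradient at scale $\ell$ by its oscillation at a scale $\ell^m$, with $m>1$. After $O(\log|\log\eps|)$ steps, we reach a scale at which a three-dimensional Korn inequality excludes oscillations. The same Korn inequality is the main tool for i).

We do not know whether $\nu$ is a Dirac mass outside $U$, and we do not treat contact forces. Proposition \ref{PropC} shows that there is an obstruction to compactness at every value of $\theta$ below $\theta_q$, at least for approximate solutions.

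Section \ref{Model} describes the model. Section \ref{Pre} contains auxiliary results, the notions of solutions, and the precise statements, which are proved in Sections \ref{SA}--\ref{SC}. The appendix lists the inequalities quoted from the literature.

\section{Model}\label{Model}
\subsection{Notation}
Let $\omega\subset\R^2$ be a bounded Lipschitz domain, $I=(-1/2,1/2)$, $\Omega=\omega\times I$, and $\omega_T=(0,T)\times\omega$. We write $x=(x',x_3)$, $\id_\eps(x)=(x',\eps x_3)$, and $\id_0(x')=(x',0)$. The average of a function $g$ over $x_3\in I$ is $\bar g$. The operator $\nabla'$ is the gradient in $x'$, while $\nabla_\eps$ and $\nabla_\eps^2$ are the first and second gradients with $\partial_3$ replaced by $\eps^{-1}\partial_3$. The norm and scalar product of $L^2$ in space are $\|\cdot\|$ and $(\cdot,\cdot)$.

Let $\mathbb S$ be the space of symmetric $3\times3$ arrays $X=(X_{jk})$ with entries in $\R^3$, with the Euclidean norm. The elements of its subspace $\mathbb S_0=\{X_{33}=0\}$ are written as
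$$[G,B]:=\begin{pmatrix}G&B\\B^T&0\end{pmatrix},\qquad|[G,B]|^2=|G|^2+2|B|^2.$$
We denote by $\Pi$ the orthogonal projection of $\mathbb S$ onto the arrays $[0,B]$. Throughout,
$$\gamma:=1-3/q,\qquad\lambda:=\eps^{1/(1+\gamma)},$$
so that $\eps/\lambda=\lambda^\gamma$ is a positive power of $\eps$. Constants $c$ are independent of $\eps$ and $h$ unless otherwise stated. The exponent $\delta>0$ depends only on $q$ and may decrease from line to line.

\subsection{Scaled configuration}
Given a positive definite tensor $\mathcal C$ of elastic constants, let
$$W(F)=\tfrac18\,\mathcal C(F^TF-\Id):(F^TF-\Id)+(\det F)^{-a}$$
if $\det F>0$, and $W(F)=\infty$ otherwise. The energy and the dissipation are
$$E_\eps(y)=\int_\Omega W(\nabla_\eps y)+\tfrac1q|\nabla_\eps^2y|^q\d x,\qquad R_\eps(y,v)=\|\nabla_\eps v^T\nabla_\eps y+\nabla_\eps y^T\nabla_\eps v\|^2.$$
Deformations belong to $\id_\eps+V$, where
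$$V=\{\phi\in W^{2,q}(\Omega;\R^3):\phi=0\text{ and }\nabla\phi=0\text{ on }\partial\omega\times I\}.$$
The hyperstress is $\sH(X):=|X|^{q-2}X$. For a time-dependent deformation we write
\begin{equation}\label{fields}
\begin{gathered}
v=\partial_ty,\qquad F=\nabla_\eps y,\qquad X=\nabla_\eps^2y,\\
C=F^TF,\qquad\Sigma=DW(F)+4F\,\partial_tC.
\end{gathered}
\end{equation}

\subsection{Assumptions}\label{Ass}
\begin{enumerate}
\item[\bf(A0)] $T,\rho>0$, $q>3$, and $a>3q/(q-3)$.
\item[\bf(A1)] $y_{0\eps}\in\id_\eps+V$ and $\sup_\eps E_\eps(y_{0\eps})<\infty$.
\item[\bf(A2)] $v_{0\eps}\to v_0$ in $L^2(\Omega)$, with $v_0$ independent of $x_3$.
\item[\bf(A3)] $f_\eps\to f_0$ in $L^2((0,T)\times\Omega)$, with $f_0$ independent of $x_3$.
\end{enumerate}
These follow from the assumptions of \cite{KV}. Here $\eps\in(0,1)$ runs through a sequence tending to zero. By Lemma \ref{LemE} below, we may assume that $y_{0\eps}\to y_0$ and $\nabla_\eps y_{0\eps}\to(\nabla'y_0|b_0)$ uniformly, with limits independent of $x_3$. We set $\mathfrak E_0:=\limsup_{\eps\to0}E_\eps(y_{0\eps})$.

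In \cite{KV}, deformations are also required to satisfy $\Lambda(\bar y)\ge c_0>0$, where
$$\Lambda(u):=\inf_{x'\ne z'\in\omega}\frac{|u(x')-u(z')|}{|x'-z'|},$$
and $T_0$ is chosen so that this constraint is never active. We do not impose it, and recover it afterwards (Remark \ref{Rem}).

\subsection{Membrane configuration}
A membrane is a pair $(y,b)$ with $y\in\id_0+V_0$ and $b\in e_3+W_0^{1,q}(\omega;\R^3)$, where $V_0$ consists of the elements of $V$ independent of $x_3$. We set
$$F=(\nabla'y|b),\qquad\Theta=[(\nabla')^2y,\nabla'b],$$
and define $C$ and $\Sigma$ as in \eqref{fields}. The functionals in \eqref{mem1}--\eqref{mem2} are $E=\int_\omega W(F)+\frac1q|\Theta|^q\d x'$ and $R=\|\partial_tC\|^2$.

\section{Preliminaries and main results}\label{Pre}
\subsection{Auxiliary results}
The first lemma is essentially \cite[Lemmas 3.4 and 3.5]{KV}.

\begin{lemma}[Deformations of bounded energy]\label{LemE}
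Let $y\in\id_\eps+V$ with $E_\eps(y)\le\kappa$, and let $F=\nabla_\eps y$. With $c$ depending on $\kappa$,
\begin{gather*}
\|y\|_{W^{2,q}}+\|F\|_{W^{1,q}}+\|F\|_{C^{0,\gamma}}+\|\nabla_\eps^2y\|_{L^q}\le c,\qquad\det F\ge1/c,\\
\|\partial_3F\|_{L^q}+\|F-\bar F\|_{L^q}\le c\,\eps,\qquad\|F-\bar F\|_{L^\infty}\le c\,\eps^\gamma.
\end{gather*}
\end{lemma}
\begin{proof}
The energy bounds $F$ in $L^4$, and $\nabla'F$ and $\eps^{-1}\partial_3F$ in $L^q$. The norm bounds follow from the inequalities of Poincar\'e and Morrey and from $\|g\|_{L^\infty}\le c\|g\|_{L^q}^\gamma\|g\|_{W^{1,q}}^{1-\gamma}$. As $a>3/\gamma$, Theorem \ref{HK} applies to $\det F$.
\end{proof}

Without a lower-order term, the Korn constant of a plate is of order $1/\eps$ (see \cite{BFM} for variable coefficients). We need a smaller power. As in the Korn interpolation inequalities of \cite{Har}, it is gained by admitting the $L^2$ norm on the right-hand side.

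\begin{lemma}[Korn inequality with a lower-order term]\label{LemK}
In the setting of Lemma \ref{LemE}, let $\omega'\Subset\omega$. If $\eps$ is small, depending on $\kappa$ and $\omega'$, then
$$\|\nabla_\eps u\|_{L^2(\omega'\times I)}\le\frac c\lambda\bigl(\|\sym(F^T\nabla_\eps u)\|+\|u\|\bigr)\qquad\forall u\in H^1(\Omega;\R^3).$$
\end{lemma}
\begin{proof}
Let $Q\subset\omega$ be a square of side $r\ge\eps$. All norms below are taken on $Q\times I$. Let $F_0$ be the value of $F$ at the center of $Q\times I$, so that $|F-F_0|\le cr^\gamma$ there by Lemma \ref{LemE}. Let $S$ be the skew matrix given by Theorem \ref{ThinKorn} for $\tilde u=F_0^Tu$. Integrating $\partial_i\tilde u-Se_i$ against a bump function adapted to $Q$, we get
$$\|Se_i\|\le c\|\nabla_\eps\tilde u-S\|+cr^{-1}\|\tilde u\|,\qquad i=1,2.$$
A skew matrix is determined by its first two columns, and $|F_0^{-1}|\le c$. Hence
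$$\|\nabla_\eps u\|\le c\frac r\eps\|\sym(F^T\nabla_\eps u)\|+c\frac{r^{1+\gamma}}\eps\|\nabla_\eps u\|+\frac cr\|u\|.$$
Choose $r=\sigma\lambda$, with $\sigma\in(0,1)$ fixed so that $c\sigma^{1+\gamma}\le1/2$. The middle term is then absorbed, $r/\eps\le1/\lambda$, and $r\ge\eps$ for small $\eps$. We square and sum over the squares of a grid which meet $\omega'$.
\end{proof}

For $X,Y\in\mathbb S$ we set
$$w(X,Y):=(|X|+|Y|)^{q-2},\qquad\sD(X,Y):=w(X,Y)|X-Y|^2.$$
The weight $w(X,Y)$ is comparable to $\int_0^1|Y+\sigma(X-Y)|^{q-2}\d\sigma$. This gives the classical bounds
\begin{equation}\label{mono}
|X-Y|^q\le\sD(X,Y)\le c\,(\sH(X)-\sH(Y)):(X-Y)
\end{equation}
and $|\sH(X)-\sH(Y)|\le c\,w(X,Y)|X-Y|$. We also use a case of the change of shift of \cite{DE}: for every $\eta>0$,
\begin{equation}\label{shift}
w(X,Y)|X-Z|^2+|\sH(X)-\sH(Y)||X-Z|\le\eta\,\sD(X,Y)+c_\eta\sD(X,Z).
\end{equation}
For the first term, use $w(X,Y)\le c|X|^{q-2}+c|X-Y|^{q-2}$ and Young's inequality. The second term reduces to the first by Cauchy's inequality.

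The next lemma is the origin of $\theta_q$. For $Z\in\mathbb S$, let $Z_i=(Z_{i1}|Z_{i2}|Z_{i3})$ and
$$L_FZ:=(Z_i^TF+F^TZ_i)_{i=1,2}.$$
In the notation \eqref{fields}, one has $L_FX=\nabla'C$.

\begin{lemma}[Partial monotonicity]\label{LemM}
Let $\mathcal K$ be a compact subset of $\{F:\det F>0,\ \theta(F)>\theta_q\}$. There are $c',c''>0$ such that, for all $F\in\mathcal K$ and $X,Y\in\mathbb S$, with $Z=X-Y$,
$$\sD(X,Y)\le c'(\sH(X)-\sH(Y)):\Pi Z+c''w(X,Y)\bigl(|L_FZ|^2+|Z_{33}|^2\bigr).$$
\end{lemma}
\begin{proof}
For a unit element $N\in\mathbb S$, the reflection $Z-2(N:Z)N$ has norm $|Z|$. Therefore $2(N:Z)(N:\Pi Z)\ge|\Pi Z|^2-|Z||\Pi Z|$. Since $D\sH(A)Z=|A|^{q-2}(Z+(q-2)(N:Z)N)$ with $N=A/|A|$, we obtain
\begin{equation}\label{M1}
(\sH(X)-\sH(Y)):\Pi Z\ge g(Z)\int_0^1|Y+\sigma Z|^{q-2}\d\sigma,
\end{equation}
where $g(Z):=\frac12|\Pi Z|\bigl(q|\Pi Z|-(q-2)|Z|\bigr)$.

Suppose that $Z\ne0$, $L_FZ=0$, and $Z_{33}=0$. Then $Z_iF^{-1}$ is skew, so that $Z_{ij}=r_i\times F_j$ for some $r_1,r_2\in\R^3$. The symmetry of $Z$ gives $r_1\times F_2=r_2\times F_1$. Taking scalar products with $F_1$ and $F_2$, we find that $r_1,r_2\in\operatorname{span}\{F_1,F_2\}$. By \eqref{theta},
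$$|\Pi Z|^2=2\sum_{i=1}^2|r_i\times F_3|^2\ge2\theta(F)^2\sum_{i,j=1}^2|r_i\times F_j|^2=2\theta(F)^2\bigl(|Z|^2-|\Pi Z|^2\bigr).$$
Thus $|\Pi Z|^2/|Z|^2>2\theta_q^2/(1+2\theta_q^2)=(q-2)^2/q^2$, that is, $g(Z)>0$.

By compactness of $\mathcal K\times\{|Z|=1\}$ and homogeneity, there is $c$ such that
$$g(Z)+c\bigl(|L_FZ|^2+|Z_{33}|^2\bigr)\ge|Z|^2/c\qquad\forall F\in\mathcal K,\ Z\in\mathbb S.$$
Inserting this into \eqref{M1} proves the claim.
\end{proof}

\subsection{Notions of solutions}
We treat the continuous-time and time-delayed problems together. Let $\cM_hg(t)=\frac1h\int_{t-h}^tg\d s$ for $h>0$, and $\cM_0g=g$.

\begin{definition}[Solutions to the bulk problems]\label{DefB}
Let $h\in[0,1]$ and let $y\in C_w([0,T];W^{2,q}(\Omega))\cap H^1(0,T;H^1(\Omega))$ take values in $\id_\eps+V$, with $y(0)=y_{0\eps}$. Extend $v$ by $v_{0\eps}$ for $t<0$ and set $p:=\cM_hv$. We call $y$ an {\it $(\eps,h)$-solution} if, for a.e.\ $t$,
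\begin{multline}\label{EI}
E_\eps(y(t))+\frac\rho2\cM_h(\|v\|^2)(t)+2\int_0^t\|\partial_tC\|^2\d s\\\le E_\eps(y_{0\eps})+\frac\rho2\|v_{0\eps}\|^2+\int_0^t(f_\eps,v)\d s,
\end{multline}
and if, for all $\Psi\in L^1(0,T;V)\cap H^1(0,T;H^1(\Omega))$ with $\Psi(T)=0$,
\begin{equation}\label{WF}
\int_0^T\!\!\int_\Omega\sH(X):\nabla_\eps^2\Psi+\Sigma:\nabla_\eps\Psi-f_\eps\cdot\Psi-\rho\,p\cdot\partial_t\Psi\d x\d t=\rho(v_{0\eps},\Psi(0)).
\end{equation}
\end{definition}

For $h=0$, \eqref{WF} is the weak form of \eqref{bulk}--\eqref{bulkIC}. For $h>0$, it is the time-delayed equation, since $\partial_tp=(v-v(\cdot-h))/h$ and $p(0)=v_{0\eps}$. The time-delayed solutions of \cite[Theorem 3.22]{KV} satisfy \eqref{EI} by \cite[Subsection 4.9]{KV}. Their limits as $h\to0$ inherit it by lower semicontinuity.

For Young measures we refer to \cite[Chapter 4]{Rin}. A sequence $X_n$ bounded in $L^q$ has a subsequence generating a Young measure $\nu$. For continuous $g$, one has $g(X_n)\rightharpoonup\langle\nu,g\rangle$ in $L^1$ if $g(X_n)$ is equiintegrable. If $g\ge0$, then $\int\zeta\langle\nu,g\rangle\le\liminf\int\zeta g(X_n)$ for bounded $\zeta\ge0$.

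\begin{definition}[Solutions to the membrane problem]\label{DefM}
Let $(y,b)\in C_w([0,T];W^{2,q}(\omega)\times W^{1,q}(\omega))$ be a time-dependent membrane with $\det F\ge1/c$, with $\partial_ty,\partial_tC\in L^2(\omega_T)$, and with $(y,b)(0)=(y_0,b_0)$. Let $\nu=(\nu_{t,x'})$ be a Young measure on $\mathbb S_0$ with barycenter $\Theta$. We call $(y,b,\nu)$ a {\it measure-valued solution} if, for a.e.\ $t$,
\begin{multline}\label{MEI}
\int_\omega W(F(t))+\tfrac1q\langle\nu_{t,x'},|\cdot|^q\rangle\d x'+\frac\rho2\|\partial_ty(t)\|^2+2\int_0^t\|\partial_tC\|^2\d s\\\le\mathfrak E_0+\frac\rho2\|v_0\|^2+\int_0^t(f_0,\partial_ty)\d s,
\end{multline}
and if
\begin{multline}\label{MWF}
\int_{\omega_T}\langle\nu,\sH\rangle:[(\nabla')^2\phi,\nabla'\beta]+\Sigma:(\nabla'\phi|\beta)\d x'\d t\\=\int_{\omega_T}f_0\cdot\phi+\rho\,\partial_ty\cdot\partial_t\phi\d x'\d t+\rho(v_0,\phi(0))
\end{multline}
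for all $\phi\in L^1(0,T;V_0)\cap H^1(0,T;H^1(\omega))$ with $\phi(T)=0$ and all $\beta\in L^1(0,T;W_0^{1,q}(\omega))\cap L^2(\omega_T)$. If $\nu$ is a.e.\ the Dirac mass at $\Theta$, we call $(y,b)$ a {\it weak solution}.
\end{definition}

This notion of measure-valued solution is \cite[Definition 3.21]{KV}, without the constraint $\Lambda(y)\ge c_0$.

\subsection{Main results}
\begin{theorem}[Membrane limit on arbitrary time intervals]\label{ThmA}
Assume {\rm(A0)--(A3)}.
\begin{enumerate}
\item[\rm i)] For every $\eps$, there exists an $(\eps,0)$-solution on $[0,T]$.
\item[\rm ii)] Let $y_\eps$ be any $(\eps,h_\eps)$-solutions, with $0\le h_\eps\to0$. There is a measure-valued solution $(y,b,\nu)$ such that, along a subsequence, $y_\eps\to y$ and $\nabla_\eps y_\eps\to(\nabla'y|b)$ uniformly in $[0,T]\times\Omega$, and $\nabla_\eps^2y_\eps$ generates $\nu$.
\item[\rm iii)] Along this subsequence, $\Lambda(\bar y_\eps(t))\to\Lambda(y(t))$ uniformly in $[0,T]$. If $y(t)$ is injective on $\overline\omega$ for all $t\in[0,T']$, then, for small $\eps$, the deformations $u_\eps(t)=y_\eps(t)\circ\id_\eps^{-1}$ satisfy
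$$|u_\eps(t,x)-u_\eps(t,z)|\ge|x-z|/c\qquad\forall t\in[0,T'],\ x,z\in\omega\times\eps I.$$
\end{enumerate}
\end{theorem}

Given a limit $(y,b)$, we define the open set
$$U:=\{(t,x')\in\omega_T:\theta(\nabla'y|b)(t,x')>\theta_q\}.$$

\begin{theorem}[Identification of the Young measure]\label{ThmB}
Assume {\rm(A0)--(A3)}. There is $\sigma=\sigma(q)>0$ such that the following hold.
\begin{enumerate}
\item[\rm i)] In Theorem {\rm\ref{ThmA}.ii)}, for every compact $K\subset U$,
$$\nabla_\eps^2y_\eps\to\Theta\ \text{ in }L^q(K\times I),\qquad\cM_{h_\eps}\partial_ty_\eps\to\partial_ty\ \text{ in }L^2(K\times I).$$
In particular, $\nu$ is the Dirac mass at $\Theta$ a.e.\ in $U$. Moreover, $\Theta\in W^{\sigma,q}_{\rm loc}(U)$.
\item[\rm ii)] For a sequence $h\to0$, let $(\nabla'y^{(h)}|b^{(h)})$ be a uniform limit, as $\eps\to0$, of scaled gradients of $(\eps,h)$-solutions. Suppose that $(\nabla'y^{(h)}|b^{(h)})\to(\nabla'y|b)$ uniformly. Then $[(\nabla')^2y^{(h)},\nabla'b^{(h)}]\to\Theta$ in $L^q_{\rm loc}(U)$, and $\Theta\in W^{\sigma,q}_{\rm loc}(U)$. In particular, the Young measure of \cite[Theorem 3.27]{KV} is a Dirac mass a.e.\ in $U$.
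\end{enumerate}
\end{theorem}

\begin{corollary}[Weak solutions to the membrane problem]\label{Cor}
Let $3<q<6+2\sqrt6$, and let $(y,b)$ be a limit as in Theorem \ref{ThmA} or in \cite[Theorem 3.27]{KV}.
\begin{enumerate}
\item[\rm i)] Suppose that $\theta(\nabla'y_0|b_0)>\theta_q$ in $\overline\omega$. Let $T_1$ be the first time at which $\min_{\overline\omega}\theta(\nabla'y|b)=\theta_q$, with $T_1=T$ if there is none. Then $T_1>0$, and $(y,b)$ is a weak solution on $[0,T_1]$.
\item[\rm ii)] There is $\eta_q>0$, depending only on $q$, such that, if
$$|\omega|^{q/2-1}\bigl(\mathfrak E_0+\rho\|v_0\|^2+\rho^{-1}\|f_0\|^2_{L^1(0,T;L^2(\omega))}\bigr)\le\eta_q,$$
then $(y,b)$ is a weak solution on $[0,T]$ and $\Lambda(y(t))\ge1/2$ for all $t$.
\end{enumerate}
\end{corollary}

\begin{proposition}[Oscillations below the threshold]\label{PropC}
Let $0<\vartheta<\theta_q$ and $\omega=(-1,1)^2$. There are smooth pairs $(y_n,b_n)$ on $\overline{\omega_T}$, not subject to boundary conditions, with the following properties.
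\begin{enumerate}
\item[\rm i)] $F_n$ converges uniformly, $\det F_n\ge1/c$, $C_n$ is independent of $t$ and $n$, and $\theta(F_n)=\vartheta$ on $\{x_1=0\}$.
\item[\rm ii)] $\Theta_n$ is bounded in $L^\infty(\omega_T)$, and $\partial_ty_n$ in $L^\infty(0,T;L^2(\omega))$.
\item[\rm iii)] The left-hand sides of \eqref{mem1} and \eqref{mem2} converge strongly in $L^{q'}(0,T;W^{-2,q'}(\omega))$ and $L^{q'}(0,T;W^{-1,q'}(\omega))$, respectively.
\item[\rm iv)] $\Theta_n$ generates a Young measure with two atoms at a.e.\ point.
\end{enumerate}
\end{proposition}

\begin{remark}\label{Rem}
We comment on the scope of these statements.
\begin{enumerate}
\item[i)] If $\Lambda(y(t))>c_0$ on $[0,T']$, Theorem \ref{ThmA}.iii) shows that the bulk solutions satisfy the constraint of \cite{KV} on $[0,T']$ for small $\eps$. Thus, in the constrained setting, $T_0$ is replaced by the first time at which the limit actually reaches the constraint. After self-contact, our solutions solve the equations without contact forces.
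\item[ii)] The data need not be well prepared, that is, $\mathfrak E_0>E(y_0,b_0)$ is allowed. Corollary \ref{Cor}.i) requires no smallness of the energy, the velocity, or the load. For $y_{0\eps}=\id_\eps$ one has $\mathfrak E_0=|\omega|$, so Corollary \ref{Cor}.ii) concerns membranes which are small relative to the internal length of the material.
\item[iii)] If $q>6+2\sqrt6$, the boundary conditions force $U$ to avoid a neighborhood of $\partial\omega$. Theorem \ref{ThmB} then identifies $\nu$ on a part of $\omega_T$ at most.
\item[iv)] Proposition \ref{PropC} concerns approximate solutions. It does not show that limits of exact bulk solutions can oscillate.
\end{enumerate}
\end{remark}

\section{Proof of Theorem \ref{ThmA}}\label{SA}
After the basic estimates and existence, we prove that the second gradient does not oscillate on the scale of the thickness. This is what makes the limit a Young measure on $\mathbb S_0$ which is independent of $x_3$. Unmarked integrals are taken over $(0,T)\times\Omega$.

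\subsection{Estimates independent of $\eps$ and $h$}\label{S41}
Let $y$ be an $(\eps,h)$-solution and let $k$ be the essential supremum of $\cM_h(\|v\|^2)$, which is finite by \eqref{EI}. Covering $(0,T)$ with intervals of length $h$ if $h>0$, we get $\int|v|^2\le(T+1)k$. Then \eqref{EI} gives $k\le c+c\sqrt k$. Hence the energy is bounded, the bounds of Lemma \ref{LemE} hold for a.e.\ and thus for every $t$, and
\begin{equation}\label{B1}
\sup_t\|X(t)\|_{L^q}+\int|v|^2+|p|^2+|\partial_tC|^2+|\Sigma|^2\le c.
\end{equation}

As observed in the proof of \cite[Lemma 3.12]{KV}, the column $F_3$ is determined by $\nabla'y$ and $C$. Indeed, it solves the linear system
$$F_1\cdot F_3=C_{13},\qquad F_2\cdot F_3=C_{23},\qquad(F_1\times F_2)\cdot F_3=\sqrt{\det C},$$
whose determinant is $|F_1\times F_2|^2\ge1/c$. By \eqref{B1}, $y$ and $C$ are $\frac12$-H\"older continuous in time with values in $L^2$. Interpolating with the $H^2$ bound on $y$, we obtain
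$$\|F(t)-F(s)\|\le c\|\nabla'y(t)-\nabla'y(s)\|+c\|C(t)-C(s)\|\le c|t-s|^{1/4}.$$
Interpolation between $L^2$ and $C^{0,\gamma}$ then gives
\begin{equation}\label{B2}
|F(t,x)-F(s,z)|\le c\bigl(|t-s|^\delta+|x-z|^\gamma\bigr).
\end{equation}

Since $\partial_tC=2\sym(F^T\nabla_\eps v)$, Lemma \ref{LemK} and Poincar\'e's inequality in $x_3$ give, for compact $K\subset\omega_T$ and small $\eps$,
\begin{equation}\label{B3}
\|\nabla_\eps v\|_{L^2(K\times I)}\le c/\lambda,\qquad\|v-\bar v\|_{L^2(K\times I)}\le c\,\eps/\lambda.
\end{equation}
Finally, \eqref{WF}, \eqref{B1}, and Poincar\'e's inequality imply
\begin{equation}\label{B4}
\Bigl|\int\sH(X):\nabla_\eps^2\Psi-\rho\int p\cdot\partial_t\Psi\Bigr|\le c\|\nabla_\eps\Psi\|_{L^2((0,T)\times\Omega)}
\end{equation}
for test functions vanishing near $t=0$ and $t=T$. By mollification in time, \eqref{B4} holds for all such $\Psi\in L^q(0,T;V)\cap H^1(0,T;L^2(\Omega))$.

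\subsection{Existence of solutions to the bulk problem}
We prove i) by the usual Galerkin and monotonicity method. In this subsection $\eps$ is fixed, and constants may depend on it. Let $V_n$ be increasing finite-dimensional subspaces of $V$ with dense union. We seek $y_n(t)\in y_{0\eps}+V_n$ such that
\begin{equation}\label{Gal}
\rho(\partial_tv_n,\phi)+\int_\Omega\sH(X_n):\nabla_\eps^2\phi+\Sigma_n:\nabla_\eps\phi\d x=(f_\eps,\phi)\qquad\forall\phi\in V_n,
\end{equation}
with $y_n(0)=y_{0\eps}$ and with $v_n(0)$ the $L^2$ projection of $v_{0\eps}$ onto $V_n$. This system of ordinary differential equations is locally solvable. Taking $\phi=v_n$ gives \eqref{EI} with $h=0$. Hence \eqref{B1}, \eqref{B2}, and $\det F_n\ge1/c$ hold, and $y_n$ extends to $[0,T]$. By Theorem \ref{GenKorn} on $\omega\times\eps I$, $v_n$ is bounded in $L^2(0,T;H^1(\Omega))$.

Along a subsequence, $y_n\to y$ and $F_n\to F$ uniformly, $v_n\rightharpoonup v$ in $L^2(0,T;H^1)$, and $\Sigma_n\rightharpoonup\Sigma$ in $L^2$. Also, $X_n$ and $\sH(X_n)$ converge weakly-$*$ in $L^\infty(0,T;L^q)$ and $L^\infty(0,T;L^{q'})$ to $X$ and to some $\sH_*$.

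Let $\{\phi_j\}\subset\bigcup_nV_n$ be an orthonormal basis of $L^2(\Omega;\R^3)$. By \eqref{Gal}, each $(v_n,\phi_j)$ is bounded in $H^1(0,T)$, and hence converges in $L^2(0,T)$. By Rellich's theorem, for every $\eta>0$ there is $J$ with $\|u\|^2\le\sum_{j\le J}(u,\phi_j)^2+\eta\|u\|_{H^1}^2$ for all $u$. Thus $v_n\to v$ in $L^2((0,T)\times\Omega)$.

Passing to the limit in \eqref{Gal} gives \eqref{WF} with $\sH_*$ in place of $\sH(X)$, first for smooth $V_k$-valued test functions and then, by density, for all of them. We test \eqref{Gal} with $(T-t)(y_n-y_{0\eps})$ and the limit equation with $(T-t)(y-y_{0\eps})$. Comparing the results, we obtain
$$\int(T-t)\,\sH(X_n):X_n\to\int(T-t)\,\sH_*:X.$$
By \eqref{mono}, $\int(T-t)|X_n-X|^q\to0$, so that $\sH_*=\sH(X)$. Inequality \eqref{EI} follows by lower semicontinuity, after integration against nonnegative functions of time.

\subsection{Increments in space}\label{S43}
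Let again $y$ be an $(\eps,h)$-solution. Fix $\chi\in C_c^\infty(\omega_T;[0,1])$ and a compact neighborhood $K\subset\omega_T$ of $\supp\chi$. From now on, constants may depend on $\chi$ and $K$, and $\|\cdot\|_r$ is the norm of $L^r(K\times I)$. The parameters $\eps,h,\ell,\tau$ are smaller than a fixed constant, so that \eqref{B3} holds and only values on $K\times I$ occur.

For $z\in\R^2$ and $s\in\R$, we write $g(\cdot+z)$ and $g(\cdot+s)$ for the translates in $x'$ and in $t$. We set $\Delta_zg=g(\cdot+z)-g$ and $\Delta^sg=g(\cdot+s)-g$. The adjoint operators are $\Delta_{-z}$ and $\Delta^{-s}$. Define
$$\cS(\ell):=\sup_{|z|\le\ell}\int\chi\,\sD(X,X(\cdot+z)),\qquad\cT(\tau):=\sup_{0\le s\le\tau}\int\chi\,\sD(X,X(\cdot+s)).$$
By \eqref{B1}, translating $\chi$ by $(s',z')$ changes these integrals by at most $c(|s'|+|z'|)$. For this reason, a single cutoff suffices.

\begin{lemma}\label{LemS}
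One has
\begin{align}
\cS(\ell)&\le c\bigl(\ell+\ell^2/\lambda^2\bigr),\label{S1}\\
\cS(\ell)&\le c\bigl(\cT(\tau)+\ell+\ell^2/\tau\bigr).\label{S2}
\end{align}
\end{lemma}
\begin{proof}
Let $y^0=y$ and $y^\tau=\frac1\tau\int_0^\tau y(\cdot+s)\d s$ for $\tau>0$, and set $X^\tau=\nabla_\eps^2y^\tau$. For $|z|\le\ell$, we use $\Psi=\Delta_{-z}(\chi\Delta_zy^\tau)$ in \eqref{B4}. Both $\Delta_zy^\tau$ and $\Delta_z\nabla_\eps y^\tau$ are $O(\ell)$ in $L^q$. Therefore
\begin{equation}\label{S3}
\int\chi\,\Delta_z\sH(X):\Delta_zX^\tau\le c\,\ell+\rho\Bigl|\int\chi\,\Delta_zp\cdot\Delta_z\partial_ty^\tau\Bigr|.
\end{equation}
If $\tau=0$, the last term is at most $c\,\ell^2/\lambda^2$ by \eqref{B3}, since $p$ is a time average of $v$. With \eqref{mono}, this proves \eqref{S1}.

If $\tau>0$, then $\partial_ty^\tau=\Delta^\tau y/\tau$ is $O(1/\tau)$ in $W^{2,q}(\Omega)$. Hence the last term is at most
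$$\rho\|p\|_2\|\Delta_{-z}(\chi\Delta_z\partial_ty^\tau)\|_2\le c\,\ell^2/\tau.$$
Moreover, $X^\tau-X$ is the average of $\Delta^sX$ over $s\in(0,\tau)$. Applying \eqref{shift} with base points $X$ and $X(\cdot+z)$, we get
$$\int\chi|\Delta_z\sH(X)||\Delta_z(X^\tau-X)|\le2\eta\int\chi\,\sD(X,X(\cdot+z))+c_\eta(\cT(\tau)+\ell).$$
We add this to \eqref{S3}, use \eqref{mono}, and choose $\eta$ small to obtain \eqref{S2}.
\end{proof}

\subsection{Dependence on the thickness variable}
We write $g_\ell$ for the convolution in $x'$ of $g$ with a standard mollifier $\varrho_\ell$ supported in the disc of radius $\ell$. Let
$$X^\circ:=[(\nabla')^2\bar y,\nabla'\bar F_3].$$
This is the average over $x_3$ of the orthogonal projection of $X$ onto $\mathbb S_0$.

\begin{lemma}\label{LemT}
For every compact $K'\subset\omega_T$ and small $\eps$ and $h$, one has $\|X-X^\circ\|_{L^q(K'\times I)}\le c\,\eps^\delta$.
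\end{lemma}
\begin{proof}
Take $\chi=1$ on $K'$ and $\ell=\sqrt{\eps\lambda}$, so that $\eps/\ell=\ell/\lambda=\lambda^{\gamma/2}$. By Jensen's inequality, \eqref{mono}, and \eqref{S1},
\begin{equation}\label{T1}
\int\chi|X-X_\ell|^q\le\cS(\ell)\le c\,\eps^\delta.
\end{equation}
The entries of $X-X^\circ$ other than $X_{33}$ are those of
$$\nabla'(F-\bar F)=\nabla'(F-F_\ell)+\nabla'(F-\bar F)_\ell+\nabla'(\bar F_\ell-\bar F).$$
The first and third terms are controlled by \eqref{T1}. The second is $O(\eps/\ell)$ in $L^q$ by Lemma \ref{LemE}.

To estimate $X_{33}$, let $\varphi=y-\bar y-\eps x_3\bar F_3$. Then $\bar\varphi=0$, $\eps^{-1}\partial_3\varphi=F_3-\bar F_3$, and $\eps^{-2}\partial_{33}\varphi=X_{33}$. Poincar\'e's inequality in $x_3$, Lemma \ref{LemE}, and \eqref{B3} give
$$\|\eps^{-1}\partial_3\varphi\|_q\le c\,\eps,\qquad\|\varphi\|_q\le c\,\eps^2,\qquad\|\partial_t\varphi\|_2\le c\,\eps/\lambda.$$
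Thus $\Psi=\chi\varphi_\ell$ satisfies $\|\nabla_\eps\Psi\|_2+\|\partial_t\Psi\|_2\le c\,\eps/\lambda$. The $(3,3)$ entry of $\nabla_\eps^2\Psi$ is $\chi(X_{33})_\ell$, and the other entries are $O(\eps/\ell)$ in $L^q$. By \eqref{B4},
$$\Bigl|\int\chi|X|^{q-2}X_{33}\cdot(X_{33})_\ell\Bigr|\le c\,\eps^\delta.$$
By \eqref{T1} and H\"older's inequality, we may replace $(X_{33})_\ell$ by $X_{33}$. This gives $\int\chi|X_{33}|^q\le c\,\eps^\delta$.
\end{proof}

\subsection{Passage to the limit as $\eps\to0$}
We prove ii). By \eqref{B2} and the Arzel\`a-Ascoli theorem, $F_\eps\to F$ uniformly along a subsequence. By the boundary conditions, $y_\eps\to y$ uniformly as well. Lemma \ref{LemE} shows that the limits are independent of $x_3$, and $F=(\nabla'y|b)$ for some $b$. The initial and boundary conditions and the bounds of that lemma pass to the limit. These bounds and the continuity of $y$ and $F$ give the weak continuity in time.

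By \eqref{B1}, we have $v_\eps\rightharpoonup\partial_ty$, $\partial_tC_\eps\rightharpoonup\partial_tC$, and $\Sigma_\eps\rightharpoonup\Sigma$ in $L^2$. For $\zeta\in C_c(0,T)$, the adjoint averages $\cM_{h_\eps}^*\zeta$ converge uniformly to $\zeta$. Hence also $p_\eps\rightharpoonup\partial_ty$ in $L^2$.

The fields $X_\eps^\circ$ converge weakly in $L^q(\omega_T)$ to $\Theta$. A subsequence generates a Young measure $\nu$ on $\mathbb S_0$ with barycenter $\Theta$. By Lemma \ref{LemT}, $X_\eps-X_\eps^\circ\to0$ in measure, so $X_\eps$ generates the same Young measure. Thus $\sH(X_\eps)$ converges to $\langle\nu,\sH\rangle$ weakly-$*$ in $L^\infty(0,T;L^{q'}(\Omega))$.

Let $\phi$ be as in Definition \ref{DefM} and $\beta\in C_c^\infty(\omega_T)$. For $\Psi=\phi+\eps x_3\beta$, one has, uniformly,
$$\nabla_\eps\Psi=(\nabla'\phi|\beta)+O(\eps),\qquad\nabla_\eps^2\Psi=[(\nabla')^2\phi,\nabla'\beta]+O(\eps).$$
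Hence \eqref{WF} passes to \eqref{MWF}, which extends to all admissible $\beta$ by density.

Finally, we multiply \eqref{EI} by a nonnegative $\zeta\in C_c(0,T)$ and integrate in time. For small $\eps$, the kinetic term becomes $\frac\rho2\int_0^T(\cM_{h_\eps}^*\zeta)\|v_\eps\|^2\d t$. This term, the dissipation, and the second-gradient term are lower semicontinuous under the convergences above. The terms containing $W$ and $f_\eps$ converge. As $\zeta$ is arbitrary, \eqref{MEI} follows.

\subsection{Injectivity}
We prove iii). As $\omega$ is a Lipschitz domain, any $x',z'\in\omega$ are joined in $\omega$ by a path of length at most $c|x'-z'|$. Therefore
$$|\Lambda(\bar y_\eps(t))-\Lambda(y(t))|\le c\|F_\eps-F\|_{L^\infty}\to0.$$
The domains $\omega\times\eps I$ have the same property, uniformly in $\eps$. Integrating $\nabla u_\eps$ along such a path, we find
$$|u_\eps(t,x)-u_\eps(t,z)-F(t,x')(x-z)|\le c\bigl(\|F_\eps-F\|_{L^\infty}+|x-z|^\gamma\bigr)|x-z|.$$
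Since $|F^{-1}|\le c$, the claim holds for small $\eps$ if $|x-z|\le r_0$, with a fixed $r_0>0$. Otherwise, $|x'-z'|\ge r_0/2$ for small $\eps$. On the compact set of such pairs in $\overline\omega$ and of times $t\le T'$, the function $|y(t,x')-y(t,z')|$ has a positive minimum. The uniform convergence of $y_\eps$ concludes the proof.

\section{Proof of Theorem \ref{ThmB}}\label{SB}
Inequality \eqref{S2} bounds increments in space by increments in time. We now prove a converse with a much shorter spatial step, and iterate the two bounds.

We keep the setting of Subsection \ref{S43}. In Subsections \ref{S51} and \ref{S52} we assume that, for a set $\mathcal K$ as in Lemma \ref{LemM},
\begin{equation}\label{inK}
F(t,x)\in\mathcal K\qquad\text{whenever }(t,x')\in\supp\chi.
\end{equation}
Constants may depend on $\mathcal K$.

\subsection{Increments in time}\label{S51}
\begin{lemma}\label{LemTime}
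Under \eqref{inK},
$$\cT(\tau)\le c\bigl(\cS(\ell)+\tau^2\ell^{4/q-4}+\eps^2/\ell^2+\tau^\delta+\ell^\delta+\eps^\delta\bigr).$$
\end{lemma}
\begin{proof}
Let $0<s\le\tau$. We set $X'=X(\cdot+s)$, $w=w(X,X')$, and $\mathcal J=\int\chi\,\sD(X,X')$. By \eqref{B1}, $w$ is bounded in $L^{q/(q-2)}(\Omega)$, uniformly in time.

\step{Step 1: The equation for the director.}
We use $\Psi=\Delta^{-s}(\chi\Delta^s(y-\bar y))$ in \eqref{B4}. One has $|y-\bar y|\le c\,\eps$ and, by \eqref{B2}, $|\Delta^s\nabla_\eps(y-\bar y)|\le cs^\delta$. Hence $\nabla_\eps\Psi$, and the terms of $\nabla_\eps^2\Psi$ containing derivatives of $\chi$, are $O(s^\delta+\eps)$. Inertia is negligible for this test function, because \eqref{B3} gives $\|\partial_t\Psi\|_2\le c\,\eps/\lambda$. Moreover,
$$\nabla_\eps^2(y-\bar y)=\Pi X+(\Id-\Pi)(X-X^\circ).$$
By Lemma \ref{LemT}, it follows that
\begin{equation}\label{D1}
\Bigl|\int\chi\,(\sH(X')-\sH(X)):\Pi(X'-X)\Bigr|\le c(s^\delta+\eps^\delta).
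\end{equation}

\step{Step 2: Reduction to the Cauchy-Green tensor.}
We apply Lemma \ref{LemM} pointwise, with $F=F(t,x)$. Here $\|X_{33}\|_q\le c\,\eps^\delta$ by Lemma \ref{LemT}, and
$$L_F(X'-X)=\Delta^s\nabla'C-L_{\Delta^sF}X',\qquad|L_{\Delta^sF}X'|\le cs^\delta|X'|.$$
By \eqref{D1} and H\"older's inequality,
\begin{equation}\label{D2}
\mathcal J\le c\int\chi\,w\,|\Delta^s\nabla'C|^2+c(s^\delta+\eps^\delta).
\end{equation}
We split $C=(C-C_\ell)+C_\ell$.

\step{Step 3: Scales below $\ell$.}
Since $\Delta_z\nabla'C=L_{F(\cdot+z)}\Delta_zX+L_{\Delta_zF}X$, we have
$$|\nabla'(C-C_\ell)|^2\le c\int_{\R^2}\varrho_\ell(z)|\Delta_zX|^2\d z+c\,\ell^{2\gamma}|X|^2.$$
We use this at the times $t$ and $t+s$, multiply by $\chi w$, and apply \eqref{shift} with base points $X$ and $X'$, respectively. For every $\eta>0$, this gives
\begin{equation}\label{D3}
\int\chi\,w\,|\Delta^s\nabla'(C-C_\ell)|^2\le\eta\mathcal J+c_\eta\bigl(\cS(\ell)+s+\ell^{2\gamma}\bigr).
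\end{equation}

\step{Step 4: Scales above $\ell$.}
Lemma \ref{LemE} gives $\|C-\bar C\|_{L^q(\Omega)}\le c\,\eps$ at every time. We apply Young's convolution inequality in $\R^2$ to $\Delta^s(C-\bar C)$ and to $\Delta^s\bar C$, and obtain
$$\|\chi^{1/2}\Delta^s\nabla'C_\ell\|_{L^q(\Omega)}\le c\,\eps/\ell+c\,\ell^{2/q-2}\|\Delta^s\bar C\|_{L^2(\omega)}.$$
The dissipation bound in \eqref{B1} gives $\int_0^{T-s}\|\Delta^s\bar C\|^2\d t\le cs^2$. By H\"older's inequality in space,
\begin{equation}\label{D4}
\int\chi\,w\,|\Delta^s\nabla'C_\ell|^2\le c\bigl(\eps^2/\ell^2+s^2\ell^{4/q-4}\bigr).
\end{equation}
Inserting \eqref{D3} and \eqref{D4} into \eqref{D2} and choosing $\eta$ small proves the lemma.
\end{proof}

\subsection{Iteration over the scales}\label{S52}
\begin{proposition}\label{PropI}
Under \eqref{inK}, for all small $\eps$, $h$, $|s|$, and $|z|$,
\begin{equation}\label{Key}
\int\chi\,|X(t+s,x'+z,x_3)-X(t,x)|^q\le c\,(|s|+|z|+\eps)^\delta.
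\end{equation}
\end{proposition}
\begin{proof}
Let $m=1+\gamma/(2q)$. Then
$$m^2<1+\gamma,\qquad2(2-1/q)-m(4-4/q)\ge2/q^2.$$
We use \eqref{S2} with $\tau=\ell^{2-1/q}$, and then Lemma \ref{LemTime} with $\ell^m$ in place of $\ell$. This gives $c_*\ge2$ and $\ell_*\le1/2$ such that
\begin{equation}\label{Rec}
\cS(\ell)\le c_*\bigl(\cS(\ell^m)+\ell^\delta+\eps^\delta+\eps^2/\ell^{2m}\bigr)\qquad\text{for }0<\ell\le\ell_*.
\end{equation}

Fix such an $\ell$, set $\ell_j=\ell^{m^j}$, and let $N\ge0$ be the first index with $\ell_N\le\lambda^m$. By \eqref{S1},
$$\cS(\ell_N)\le c(\lambda^m+\lambda^{2m-2})\le c\,\eps^\delta.$$
For $j<N$ one has $\ell_{j+1}>\lambda^{m^2}$, and hence $\eps/\ell_{j+1}\le\lambda^{1+\gamma-m^2}\le\eps^\delta$. Applying \eqref{Rec} $N$ times, we obtain
$$\cS(\ell)\le\sum_{j=0}^\infty c_*^{j+1}\ell^{\delta m^j}+c\,c_*^N\eps^\delta.$$
The series is at most $\ell^\delta\sum_jc_*^{j+1}2^{-\delta(m^j-1)}\le c\,\ell^\delta$. If $N\ge1$, then $\lambda^m<\ell_{N-1}\le2^{-m^{N-1}}$, so that $m^N\le c|\log\eps|$. Thus $c_*^N$ is bounded by a constant times a fixed power of $|\log\eps|$. After halving $\delta$, we conclude that
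$$\cS(\ell)\le c(\ell+\eps)^\delta.$$

For $\tau\ge\eps$, Lemma \ref{LemTime} with $\ell=\sqrt\tau$ now gives $\cT(\tau)\le c\,\tau^\delta$. As $\cT$ is nondecreasing, $\cT(\tau)\le c(\tau+\eps)^\delta$ for all small $\tau$. Estimate \eqref{Key} follows from \eqref{mono} and the triangle inequality, after translating $\chi$.
\end{proof}

\subsection{Identification of the limit}
Let $\chi\in C_c^\infty(U;[0,1])$. The image of $\supp\chi$ under $(\nabla'y|b)$ has a compact neighborhood $\mathcal K$ as in Lemma \ref{LemM}.

\step{Step 1: Second gradients.}
In case i), uniform convergence gives \eqref{inK} for small $\eps$. By Jensen's inequality, \eqref{Key} also holds for $X_\eps^\circ$. Since $\eps\to0$ along a sequence and $\chi$ is arbitrary, the Kolmogorov-Riesz theorem shows that $\{X_\eps^\circ\}$ is relatively compact in $L^q_{\rm loc}(U)$. Its weak limit is $\Theta$. With Lemma \ref{LemT}, this proves the strong convergence of $X_\eps$, so $\nu$ is a Dirac mass in $U$. In the limit, \eqref{Key} becomes
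\begin{equation}\label{Key0}
\int_{\omega_T}\chi\,|\Theta(t+s,x'+z)-\Theta(t,x')|^q\d x'\d t\le c(|s|+|z|)^\delta.
\end{equation}
Hence $\Theta\in W^{\sigma,q}_{\rm loc}(U)$ for $0<\sigma<\delta/q$.

\step{Step 2: Velocities.}
Let $\Psi_\eps=\chi(\cM_{h_\eps}\bar y_\eps-y)$. It is independent of $x_3$ and, by Step 1, tends to zero in $L^q(0,T;V)$. By \eqref{B4}, $\int p_\eps\cdot\partial_t\Psi_\eps\to0$, and therefore
$$\int\chi\,\bar p_\eps\cdot(\bar p_\eps-\partial_ty)\to0.$$
As $\bar p_\eps\rightharpoonup\partial_ty$, we get $\int\chi|\bar p_\eps-\partial_ty|^2\to0$. Finally, $\int\chi|p_\eps-\bar p_\eps|^2\to0$ by \eqref{B3}.

\step{Step 3: The iterated limit.}
In case ii), condition \eqref{inK} holds for the approximating $(\eps,h)$-solutions if $h$ is small and $\eps$ is small depending on $h$. We let $\eps\to0$ in \eqref{Key}, written for $X^\circ$. By weak lower semicontinuity, \eqref{Key0} holds for $[(\nabla')^2y^{(h)},\nabla'b^{(h)}]$, with $c$ independent of $h$. These fields are bounded in $L^q$ and converge weakly to $\Theta$. We conclude as in Step 1.

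\subsection{Proof of Corollary \ref{Cor}}
In i), $T_1>0$ because $\theta(\nabla'y|b)$ is continuous on $[0,T]\times\overline\omega$. Since $(0,T_1)\times\omega\subset U$, Theorem \ref{ThmB} applies.

In ii), let $\mathfrak E$ be the expression in parentheses, and let $k$ be the essential supremum of the left-hand side of \eqref{MEI}. The load term is at most $k/2+\rho^{-1}\|f_0\|_{L^1(0,T;L^2)}^2$, so that $k\le2\mathfrak E$. By Jensen's inequality, $\|\nabla'F(t)\|_{L^q}^q\le2q\mathfrak E$. Morrey's inequality in $W_0^{1,q}(\omega)$, in the form $\|g\|_{L^\infty}\le c(q)|\omega|^{1/2-1/q}\|\nabla'g\|_{L^q}$ \cite[Theorem 7.10]{GT}, gives
$$\|F(t)-\Id\|_{L^\infty}^q\le c(q)\,\eta_q.$$
Since $\theta(\Id)=1>\theta_q$, we have $U=\omega_T$ if $\eta_q$ is small. Reducing $\eta_q$, the extension by zero of $y(t)-\id_0$ to $\R^2$ is $\frac12$-Lipschitz, whence $\Lambda(y(t))\ge1/2$.

\section{Proof of Proposition \ref{PropC}}\label{SC}
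We superpose bending waves of rapidly increasing frequencies, in the manner of {\sc Nash} \cite{Nash}.

\step{Step 1: Cylindrical motions.}
We write $x=x_1$ and identify the plane spanned by $e_1$ and $e_3$ with $\mathbb C$. Given a smooth curve $\Gamma(t,x)$ with $\partial_x\Gamma=e^{i\varphi}$ and curvature $g=\partial_x\varphi$, let
$$y=\Gamma+x_2e_2,\qquad b=i\vartheta e^{i(\varphi+x)}.$$
Then $F$ is the product of a rotation and $(e_1|e_2|i\vartheta e^{ix})$. Hence $C$ is independent of $t$ and $\Gamma$, $\det F=\vartheta\cos x$, and $\theta(F)=\vartheta$ at $x=0$. Moreover, $|\Theta|^2=g^2+2\vartheta^2(g+1)^2$. Set
$$M(g)=|\Theta|^{q-2}g,\qquad N(g)=|\Theta|^{q-2}(g+1).$$
Apart from the terms containing $DW(F)$, the left-hand sides of \eqref{mem1} and \eqref{mem2} are
\begin{equation}\label{Res}
\rho\,\partial_{tt}\Gamma+\partial_{xx}\bigl(iM(g)e^{i\varphi}\bigr)\qquad\text{and}\qquad2\vartheta\,\partial_x\bigl(N(g)e^{i(\varphi+x)}\bigr).
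\end{equation}

The derivative $N'(g)$ has the sign of
$$g^2+(q-2)g(g+1)+2(q-1)\vartheta^2(g+1)^2.$$
This is negative at $g=(2-q)/q$, because $\vartheta<\theta_q$. As $N(g)\to\pm\infty$ for $g\to\pm\infty$, there are $g_-<g_+$ with $N(g_-)=N(g_+)$. By \eqref{mono}, $M(g_-)<M(g_+)$. Let $\tilde M$ be the affine function which agrees with $M$ at $g_\pm$. We write its slope as $\rho\mu^2$, and set
$$\mathcal A(\Gamma)=\rho\,\partial_{tt}\Gamma+\partial_{xx}\bigl(i\tilde M(g)e^{i\varphi}\bigr).$$

\step{Step 2: Adding one wave.}
Suppose that $g_-<g<g_+$ on $\overline{\omega_T}$. For large $k$, let
$$A=\frac{(g-g_-)(g_+-g)}{g_+-g_-},\qquad\psi=kx+\mu k^2t,\qquad\tilde\varphi=\varphi+k^{-1}A\sin\psi.$$
Then $\tilde g=\partial_x\tilde\varphi=g+A\cos\psi+O(1/k)$ again takes values in $(g_-,g_+)$.

We call a function $r(t,x,\psi)$ {\it oscillatory} if it is $2\pi$-periodic with zero mean in $\psi$, and if it and each of its derivatives in $(t,x,\psi)$ are bounded uniformly in $k$. Two integrations by parts show that such a function is $O(k^{-2})$ in $L^\infty(0,T;W^{-2,q'}(\omega))$. By Taylor's formula,
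$$e^{i\tilde\varphi}=e^{i\varphi}+ik^{-1}Ae^{i\varphi}\sin\psi+k^{-2}\bigl(r_0(t,x)+r_1(t,x,\psi)\bigr),$$
with $r_0$ bounded in $C^2$ and $r_1$ oscillatory. Integrating the oscillatory terms by parts in $x$ sufficiently many times, we find a primitive of $e^{i\tilde\varphi}$ of the form
$$\tilde\Gamma=\Gamma-ik^{-2}Ae^{i\varphi}\cos\psi+k^{-3}r_2(t,x,\psi)+r_3(t,x),$$
with $r_2$ oscillatory and $\|r_3\|_{C^2}=O(k^{-2})$.

Up to errors $O(1/k)$ in $L^\infty(0,T;W^{-2,q'}(\omega))$, replacing $\Gamma$ by $\tilde\Gamma$ changes the two terms of $\mathcal A$ by $\pm i\rho\mu^2k^2Ae^{i\varphi}\cos\psi$. These cancel, so that $\mathcal A(\tilde\Gamma)-\mathcal A(\Gamma)=O(1/k)$ in that space. Moreover, $\partial_t\tilde\Gamma=\partial_t\Gamma+i\mu Ae^{i\varphi}\sin\psi+O(1/k)$. Hence, uniformly in $t$,
\begin{equation}\label{Inc}
\begin{aligned}
\|\tilde g\|^2&=\|g\|^2+\tfrac12\|A\|^2+O(1/k),\\
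\|\partial_t\tilde\Gamma\|^2&=\|\partial_t\Gamma\|^2+\tfrac{\mu^2}2\|A\|^2+O(1/k).
\end{aligned}
\end{equation}

\step{Step 3: Iteration.}
Let $\Gamma_0$ be a circular arc at rest, with $\varphi_0=g_0x$ and $g_0=(g_-+g_+)/2$. Given $n\ge1$, we apply Step 2 repeatedly, starting from $\Gamma_0$. At the $j$-th application, we choose $k$ so large that the changes of $\varphi$ and $\mathcal A$ and the errors in \eqref{Inc} are at most $2^{-j}/n$. The curvatures remain bounded, so by \eqref{Inc} the amplitudes are square summable in $L^2(\omega_T)$. We stop as soon as $\|A\|_{L^2(\omega_T)}\le1/n$, and call the resulting curve $\Gamma_n$.

Then $\varphi_n\to\varphi_0$ uniformly, which gives i). By \eqref{Inc}, $\|\partial_t\Gamma_n\|^2-\mu^2\|g_n\|^2$ is uniformly bounded, which gives ii). The stopping rule implies that $\operatorname{dist}(g_n,\{g_-,g_+\})\to0$ in measure. Hence $M(g_n)-\tilde M(g_n)\to0$ and $N(g_n)\to N(g_\pm)$ in $L^{q'}$. As $\mathcal A(\Gamma_n)\to\mathcal A(\Gamma_0)$ and $DW(F_n)$ converges uniformly, \eqref{Res} gives iii). Finally, $g_n\rightharpoonup g_0$, so the Young measure of $g_n$ assigns mass $1/2$ to each of $g_\pm$. This proves iv).

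\appendix
\section{Functional inequalities}
In the first two theorems, $\mathcal O\subset\R^3$ is a bounded Lipschitz domain, $\gamma\in(0,1)$, and $\kappa>1$.

\begin{theorem}[{\cite[Lemma 4.1]{HK}}]\label{HK}
Let $a\ge3/\gamma$. If $J>0$ a.e.\ and $\|J\|_{C^{0,\gamma}(\overline{\mathcal O})}+\int_{\mathcal O}J^{-a}\d x\le\kappa$, then $J\ge1/c$ in $\overline{\mathcal O}$, with $c=c(\mathcal O,\gamma,a,\kappa)$.
\end{theorem}

\begin{theorem}[{\cite{Pom}, \cite[Theorem 3.3]{MR}}]\label{GenKorn}
Let $\Gamma_D\subset\partial\mathcal O$ have positive surface measure. There is $c=c(\mathcal O,\Gamma_D,\gamma,\kappa)$ such that $\|u\|_{H^1(\mathcal O)}\le c\|\sym(F^T\nabla u)\|_{L^2(\mathcal O)}$ whenever $u\in H^1(\mathcal O;\R^3)$ vanishes on $\Gamma_D$, $\|F\|_{C^{0,\gamma}}\le\kappa$, and $\det F\ge1/\kappa$.
\end{theorem}

\begin{theorem}[Korn's inequality on thin plates]\label{ThinKorn}
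There is a universal constant $c$ with the following property. If $Q$ is a square of side $r\ge\eps$ and $u\in H^1(Q\times I;\R^3)$, then, for some skew matrix $S$,
$$\|\nabla_\eps u-S\|_{L^2(Q\times I)}\le c\,\frac r\eps\,\|\sym\nabla_\eps u\|_{L^2(Q\times I)}.$$
\end{theorem}
For $r=1$ this is classical, see for instance \cite[Section 3]{BFM}. The general case follows by dilation.

\end{document}
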